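# The determinant and spectrum of the holomorphic Laplacian on all of quasi-Fuchsian space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-H. Kim extended the hyperbolic Laplacian of a closed surface to a holomorphic family $\Delta_{\mu,\nu}$ indexed by pairs of Beltrami differentials. He constructed its zeta determinant when $\mu$ is close to $\nu$. We remove this restriction. For every pair, the eigenvalues depend only on the associated quasi-Fuchsian group, and their zeta-regularized product exists and equals Kim's holomorphic extension of $\det'\Delta$. The full characteristic determinant is an Euler product over complex lengths, times a universal factor. We also determine exactly the asymptotic angle of the spectrum.

## 1. Introduction

### 1.1 Setting

Let $S=\mathbb H/\Gamma$ be a closed hyperbolic surface of genus $g\ge2$. Let $M$ be the convex set of smooth Beltrami differentials on $S$ of sup norm less than $1$, and put $\mathcal P=M\times\overline M$.

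For $p=(\mu,\nu)\in\mathcal P$, let $f$ be the quasiconformal homeomorphism of $\mathbb C$ fixing $0$ and $1$ whose Beltrami coefficient is $\mu(\tau)$ on $\mathbb H$ and $\overline{\nu(\bar\tau)}$ on the lower half-plane. Put
$$u(\tau)=f(\tau),\qquad v(\tau)=f(\bar\tau),\qquad \rho(\gamma)=f\gamma f^{-1}\qquad(\tau\in\mathbb H,\ \gamma\in\Gamma).$$
We identify $\rho$ with the point $(X,Y)=([\mu],[\nu])$ of $QF=\mathrm{Teich}(S)\times\overline{\mathrm{Teich}(S)}$.

The maps $u,v$ are $\rho$-equivariant diffeomorphisms onto the two components $\Omega_+,\Omega_-\subset\mathbb C$ of the domain of discontinuity. The first preserves orientation and the second reverses it. Hence $du,dv$ is a complex coframe. Its dual vector fields $\partial_u,\partial_v$ commute. The expressions
$$\Delta_p=(u-v)^2\,\partial_u\partial_v,\qquad \omega_p=-2i\,\frac{du\wedge dv}{(u-v)^2}$$
are Möbius invariant, so they descend to $S$. For $\mu=\nu$ they are the nonnegative Laplacian and the area form of a hyperbolic metric.

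The family $\Delta_p$ is holomorphic (§2). By the uniqueness in [K, Theorem 1.2], it is Kim's family $\Delta_{\mu,\nu}$. Up to sign, $\Delta_p$ is also the Laplacian of the Bers metric of Bonsante and El Emam [BE]. We regard it as an operator on $L^2(S)$ with domain $H^2(S)$.

### 1.2 Previously known results

* Kim [K, Theorem 1.1] proved that $\log\det'\Delta$ extends holomorphically from $\mathrm{Teich}(S)$ to $QF$. In [K, Theorem 1.2] he constructed the zeta determinant of $\Delta_{\mu,\nu}$ when $\|\mu-\nu\|_{C^2}<\epsilon$, where $\epsilon$ depends on bounds for $\mu$ and $\nu$. There it agrees with the extension. For other pairs he takes the extension as the definition of the determinant, with no relation to the eigenvalues.
* For $\mu=\nu$, the determinant is expressed through Selberg's zeta function by D'Hoker–Phong, Sarnak and Voros [DP, Sa, Vo].
* McIntyre and Teo [MT] showed that the Euler product (1) below is holomorphic on $QF$ at integers $s=n\ge2$. They related its modulus to the determinants of the self-adjoint Laplacians on $n$-differentials of the two boundary surfaces.
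* El Emam and Sagman [ES1] developed the Fredholm theory of $\Delta_p$, which they apply further in [ES3]. They proved that $\Delta_p+2$ is invertible for an open dense set of $p$, including all pairs inducing the same real analytic structure [ES1, Theorem D]. Their proof transports eigenfunctions along certain pairs of isotopies. They state the expectation that $\Delta_p+2$ is always invertible, and ask about $\Delta_p+k$ for other $k>0$.

### 1.3 New results

For $\gamma\ne1$, the multiplier of $\rho(\gamma)$ at its attracting fixed point is a holomorphic function on $QF$ with values in the punctured unit disc. Since $QF$ is simply connected, it equals $e^{-\ell_\gamma}$ for a unique holomorphic function $\ell_\gamma$ that is real on the Fuchsian locus. Then $\operatorname{Re}\ell_\gamma>0$ is the translation length in $\mathbb H^3$, and $\ell_{\gamma^m}=m\ell_\gamma$ for $m\ge1$. Note that $\operatorname{Im}\ell_\gamma$ is a real number, not a class modulo $2\pi$.

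We use the following invariants of $\rho=(X,Y)$.

* $d_T$ is the Teichmüller distance from $X$ to $Y$, normalized as $\frac12\log K$.
* $\delta$ is the critical exponent of $\rho(\Gamma)$. It equals the Hausdorff dimension of the limit set, and $1\le\delta<2$ [Bo, Su].
* $\theta_-=\inf_\gamma\arg\ell_\gamma$ and $\theta_+=\sup_\gamma\arg\ell_\gamma$. Lemma 3.1 shows that $|\theta_\pm|<\pi/2$.
* $\mathcal C=\{s\ne0:-\frac\pi2-\theta_-<\arg s<\frac\pi2-\theta_+\}$. This open sector contains the positive real axis.

Define
$$Z_\rho(s)=\prod_{[\gamma]\text{ primitive}}\ \prod_{k\ge0}\bigl(1-e^{-(s+k)\ell_\gamma}\bigr),\qquad s\in\delta+\mathcal C,\tag{1}$$
where $[\gamma]$ denotes a conjugacy class. Define also
$$\Psi(s)=\left(\frac{(2\pi)^s\,e^{E-s(s-1)}}{G(s)G(s+1)}\right)^{2g-2},\qquad E=2\zeta_R'(-1)-\tfrac14-\tfrac12\log2\pi,$$
where $G$ is Barnes's function and $\zeta_R$ is Riemann's zeta function. The function $1/\Psi$ is entire and vanishes only at $0,-1,-2,\dots$.

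Eigenvalues are always counted with algebraic multiplicity, and their arguments are taken in $(-\pi,\pi]$.

**Theorem A.** *Let $p\in\mathcal P$ be arbitrary.*

1. *$\Delta_p$ has compact resolvent. Its spectrum consists of the simple eigenvalue $\lambda_0=0$ and infinitely many others $\lambda_1,\lambda_2,\dots$, ordered by modulus, with $|\lambda_j|\ge cj$ for some $c>0$.*
2. *For each $z\in\mathbb C$, the series $\zeta(w,z)=\sum_{\lambda_j+z\ne0}(\lambda_j+z)^{-w}$ converges for $\operatorname{Re}w>1$. It continues meromorphically to $\mathbb C$. Its only pole is a simple pole at $w=1$, with residue $g-1$.*
3. *Put $\det'(\Delta_p+z)=\exp(-\partial_w\zeta(0,z))$. There is a holomorphic function $D$ on $QF\times\mathbb C$ such that the zeros of $D(\rho,\cdot)$ are the numbers $-\lambda_j$, with multiplicity, and its leading Taylor coefficient at any $z$ is $\det'(\Delta_p+z)$. In particular, the eigenvalues depend only on $\rho$.*
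4. *$Z_\rho$ extends to an entire function, and*
$$D(\rho,s(s-1))=Z_\rho(s)\Psi(s),\qquad {\det}'\Delta_p=\Psi(1)\,Z_\rho'(1).$$
*The function $\det'\Delta_p$ equals Kim's holomorphic extension on all of $\mathcal P$.*

Thus the closeness hypothesis in Kim's Theorem 1.2 is unnecessary. His Theorem 1.1 is recovered from the coefficient of $z$ in $D$.

**Theorem B.** *Let $p\in\mathcal P$ be arbitrary.*

1. *No number $s(1-s)$ with $s\in\delta+\mathcal C$ is an eigenvalue. In particular, $\Delta_p+k$ is invertible for every real $k>\delta(\delta-1)$, and hence for every $k\ge2$.*
2. *The extreme asymptotic directions of the spectrum are*
$$\liminf_{j\to\infty}\arg\lambda_j=-2\theta_+,\qquad \limsup_{j\to\infty}\arg\lambda_j=-2\theta_-.$$
3. *We have $\limsup_j|\arg\lambda_j|\le2\arctan(\sinh d_T)<\pi$. This is sharp in every genus: for each $r>0$, the supremum of the left side over $\{d_T\le r\}$ is $2\arctan(\sinh r)$.*
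4. *The spectrum is real if and only if $\arg\lambda_j\to0$, and this holds if and only if $X=Y$.*
5. *Two points of $QF$ have the same eigenvalues if and only if they have the same multiset of primitive complex lengths $\ell_\gamma$.*

Part 1 confirms the expectation in [ES1] for $k=2$ and answers the question there for all $k\ge2$. In §8 we answer it for all $k>0$ when $\rho$ is nearly Fuchsian. We do not settle the range $0<k\le\delta(\delta-1)$ for general $\rho$.

Kim remarks that his construction gives no family of operators over all of $QF$, because $M\to\mathrm{Teich}(S)$ has no holomorphic section. The next theorem attaches a canonical operator to each point of $QF$.

**Theorem C.** *Let $\Box=(x-y)^2\partial_x\partial_y$ act on the $\rho(\Gamma)$-invariant holomorphic functions on $\Omega_+\times\Omega_-$. Pullback by $(u,v)$ intertwines $\Box$ with $\Delta_p$ and is an isomorphism on every generalized eigenspace. In particular, the Jordan structure of $\Delta_p$ depends only on $\rho$.*

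The two usual constructions of the determinant are unavailable on all of $\mathcal P$. The principal symbol can take every nonzero complex value (§8), so Seeley's construction, used in [K], does not apply. By Theorem B(3), the heat trace $\sum e^{-t\lambda_j}$ can diverge for all $t>0$. Instead, we continue Selberg's identity in the parameter $p$ using a Hilbert–Schmidt determinant. The Euler product then locates the eigenvalues and supplies the asymptotics needed for regularization.

Products like (1) can also be continued by Ruelle's transfer operator method [Ru]. The point here is their identification with the determinant of $\Delta_p$.

## 2. Discreteness of the spectrum

Call a Banach-space-valued function on $\mathcal P$ *holomorphic* if it is holomorphic in $(\mu,\bar\nu)$ on every finite-dimensional affine slice. We use three standard facts.

**(H1)** *A holomorphic function on $\mathcal P$ that vanishes on the diagonal vanishes identically.* Indeed, evaluate it at $(\mu+a(\nu-\mu),\ \mu+\bar b(\nu-\mu))$. The result is holomorphic for $(a,b)\in V\times V$, where $V$ is a thin convex neighbourhood of $[0,1]$ invariant under conjugation. It vanishes for $b=\bar a$, hence everywhere, and in particular at $(0,1)$.

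**(H2)** *A holomorphic function on $\mathcal P$ that depends only on $\rho$ is holomorphic on $QF$.* The projection $M\to\mathrm{Teich}(S)$ is a surjective holomorphic submersion [EE], so suitable affine slices give local charts.

**(H3)** *The form $\omega_p$ and the bounded operator $\Delta_p:H^2\to L^2$ are holomorphic in $p$.* On a slice, $f(\tau)$ is holomorphic in $p$ and locally uniformly bounded [AB]. Interior Schauder estimates bound all its $\tau$-derivatives locally uniformly off $\mathbb R$. By Cauchy's formula, $u$ and $v$ are holomorphic with values in $C^m$ of a compact fundamental domain, for every $m$. The coefficients of $\omega_p$ and $\Delta_p$ are rational in the 2-jets of $u,v$, with nonvanishing denominators. See also [ES2].

By (H1), (H3) and Gauss–Bonnet,
$$\int_S\omega_p=4\pi(g-1)\qquad\text{for all }p.\tag{2}$$

**Proposition 2.1.** *For every $p$, the operator $\Delta_p$ has compact resolvent and $0$ is an algebraically simple eigenvalue. The nonzero eigenvalues, a priori possibly finite in number, satisfy $|\lambda_j|\ge cj$. The function*
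$$H_p(z)=z\prod_{j\ge1}\Bigl(1+\frac z{\lambda_j}\Bigr)e^{-z/\lambda_j}$$
*is holomorphic in $(p,z)$.*

*Proof.* The principal symbol is $-(u-v)^2\,\xi(\partial_u)\,\xi(\partial_v)$. A nonzero real covector $\xi$ is not a multiple of $du$ or of $dv$, so $\Delta_p$ is elliptic. Hence $\Delta_p:H^2\to L^2$ is Fredholm. Its index is $0$, by continuity along the segment from $p$ to $(0,0)$.

For $\phi\in C^\infty(S)$, write $d\phi=\alpha+\beta$ with $\alpha=(\partial_u\phi)\,du$ and $\beta=(\partial_v\phi)\,dv$. Both forms are defined on $S$, and
$$(\Delta_p\phi)\,\omega_p=i\,d(\alpha-\beta).\tag{3}$$
By Stokes's theorem,
$$\int_S\bar\phi\,(\Delta_p\phi)\,\omega_p=i\int_S(\alpha-\beta)\wedge(\bar\alpha+\bar\beta).$$
The form $\alpha\wedge\bar\beta-\beta\wedge\bar\alpha$ is real. Therefore
$$\operatorname{Re}\int_S\bar\phi\,(\Delta_p\phi)\,\omega_p=\int_S\bigl(i\alpha\wedge\bar\alpha-i\beta\wedge\bar\beta\bigr)>0\quad\text{unless $\phi$ is constant}.\tag{4}$$
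The inequality holds because $u$ preserves orientation and $v$ reverses it. By elliptic regularity, $\ker\Delta_p=\mathbb C$.

By (2), $\Pi\phi=\int\phi\,\omega_p\big/\int\omega_p$ defines a projection onto the constants. By (3), $\Pi\Delta_p=\Delta_p\Pi=0$. If $(\Delta_p+\Pi)\phi=0$, then applying $\Pi$ gives $\Pi\phi=0$. Then $\phi$ is constant, hence zero. So the index-zero operator $\Delta_p+\Pi:H^2\to L^2$ is invertible.

The operator $K_p=(\Delta_p+\Pi)^{-1}(1-\Pi):L^2\to H^2$ is holomorphic in $p$. It vanishes on constants and inverts $\Delta_p$ on the invariant complement $\ker\Pi$. This proves the first assertion, and shows that the nonzero eigenvalues of $K_p$ are the numbers $1/\lambda_j$.

The $n$-th singular value of the inclusion $H^2\subset L^2$ is $O(1/n)$. Weyl's product inequality therefore gives
$$|\lambda_n|^{-n}\le|\lambda_1\cdots\lambda_n|^{-1}\le C^n/n!,$$
so $|\lambda_n|\ge cn$. It also follows that $K_p$ is a holomorphic family of Hilbert–Schmidt operators on $L^2$. Hence $H_p(z)=z\det_2(1+zK_p)$ is holomorphic [Si, Chapter 9]. ∎

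## 3. The Euler product

**Lemma 3.1.** *For every $\rho$ and every $\gamma\neq1$, $|\arg\ell_\gamma|\le\arctan(\sinh d_T)$.*

*Proof.* We may assume $X\ne Y$. Put $k=\tanh(d_T/2)$. By Teichmüller's theorem there is a holomorphic disc $t\mapsto X_t$, $|t|<1$, with $X_k=X$ and $X_{-k}=Y$. Then $t\mapsto(X_t,X_{-\bar t})$ is a holomorphic disc in $QF$. It is Fuchsian at $t=0$ and equals $\rho$ at $t=k$.

Along this disc, $\ell_\gamma(t)/\ell_\gamma(0)$ has positive real part and equals $1$ at $0$. By Schwarz's lemma, its value at $k$ is $(1+q)/(1-q)$ for some $|q|\le k$. Thus
$$|\tan\arg\ell_\gamma|=\frac{2|\operatorname{Im}q|}{1-|q|^2}\le\frac{2k}{1-k^2}=\sinh d_T.\qquad∎$$

Write each $\gamma\ne1$ as the $m_\gamma$-th power of a primitive element, with $m_\gamma\ge1$. The logarithm of (1) is
$$\log Z_\rho(s)=-\sum_{[\gamma]\ne1}\frac{e^{-s\ell_\gamma}}{m_\gamma(1-e^{-\ell_\gamma})}.\tag{5}$$

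**Lemma 3.2.** *If $s_0\in\delta(\rho_0)+\mathcal C(\rho_0)$, then (5) converges absolutely and uniformly near $(\rho_0,s_0)$ in $QF\times\mathbb C$. In particular, this holds for every $\rho_0$ and every real $s_0\ge2$. For fixed $\rho$, we have $\log Z_\rho(s)=O(e^{-c|s|})$ as $s\to\infty$ in a small sector about the positive real axis.*

*Proof.* Put $l_\gamma=\operatorname{Re}\ell_\gamma(\rho_0)$ and $\delta=\delta(\rho_0)$, and fix $o\in\mathbb H^3$. The convex core is compact, so every conjugacy class has a representative that moves $o$ by at most $l_\gamma+C$. Hence $\sum_{[\gamma]}e^{-\sigma l_\gamma}<\infty$ for $\sigma>\delta$. In particular, $l_\gamma\to\infty$ and $\inf l_\gamma>0$.

By the definition of $\mathcal C$, there is $\epsilon>0$ with $\operatorname{Re}(s_0\ell_\gamma(\rho_0))\ge(\delta+2\epsilon)l_\gamma$ for all $\gamma$. By Lemma 3.1, $|\ell_\gamma(\rho_0)|\le Cl_\gamma$.

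Take a coordinate unit ball centred at $\rho_0$. Since $\operatorname{Re}\ell_\gamma>0$ there, Schwarz's lemma gives
$$|\ell_\gamma(\rho)-\ell_\gamma(\rho_0)|\le\frac{2r}{1-r}\,l_\gamma$$
on the concentric ball of radius $r$. So on a neighbourhood of $(\rho_0,s_0)$ independent of $\gamma$,
$$\operatorname{Re}(s\ell_\gamma(\rho))\ge(\delta+\epsilon)l_\gamma,\qquad \operatorname{Re}\ell_\gamma(\rho)\ge l_\gamma/2 .$$
This proves the convergence.

For large $s$ in a small sector about the positive axis, $\operatorname{Re}((s-2)\ell_\gamma)\ge c|s|$ for all $\gamma$. Comparing (5) with the series at $s=2$ gives the decay. ∎

## 4. Continuation of Selberg's identity

Put $z=s(s-1)$, so that $s>2$ corresponds to $z>2$, and set $F_p(z)=Z_\rho(s)\Psi(s)$. By Lemma 3.2, $F_p(z)$ is jointly holomorphic and nonzero near each point $(p,z)$ with $z>2$.

We use the following classical consequence of the Selberg trace formula [Sa, Vo]. For a closed hyperbolic surface, $\det(\Delta+s(s-1))=Z(s)\Psi(s)$. In particular, for diagonal $p$,
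$$\partial_z^2\log F_p(z)=-\sum_{j\ge0}(z+\lambda_j)^{-2}=\partial_z^2\log H_p(z)\qquad(z>2).\tag{6}$$

**Proposition 4.1.** *There are holomorphic functions $a:\mathcal P\to\mathbb C^*$ and $b:\mathcal P\to\mathbb C$ such that*
$$D(\rho,z):=a(p)\,e^{b(p)z}H_p(z)$$
*depends only on $(\rho,z)$, is holomorphic on $QF\times\mathbb C$, and satisfies*
$$D(\rho,s(s-1))=Z_\rho(s)\Psi(s)\qquad(s\in\delta+\mathcal C).\tag{7}$$

*Proof.* For fixed $z>2$, the expression
$$H_pH_p''-(H_p')^2-H_p^2\,(\log F_p)''$$
is holomorphic in $p$. It vanishes on the diagonal by (6), and hence everywhere by (H1).

Fix $p$ and choose an interval in $(2,\infty)$ on which $H_p\ne0$. On that interval $F_p=ae^{bz}H_p$ for some constants $a\ne0$ and $b$. Both sides are real analytic, so the identity holds on all of $(2,\infty)$. In particular, $H_p$ has no zero there. Consequently
$$b=\frac{F_p'(3)}{F_p(3)}-\frac{H_p'(3)}{H_p(3)},\qquad a=e^{-3b}\,\frac{F_p(3)}{H_p(3)}$$
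are holomorphic in $p$.

The entire function $ae^{bz}H_p$ is determined by its restriction $F_p$ to $(2,\infty)$, and $F_p$ depends only on $\rho$. So (H2) applies. Finally, (7) follows by analytic continuation in the connected set $\delta+\mathcal C$, which avoids $(-\infty,0]$. ∎

*Proof of Theorem B(1).* The right side of (7) is nonzero, since $Z_\rho$ is the exponential of the convergent series (5). Hence $s(1-s)$ is not an eigenvalue. The set $\delta+\mathcal C$ contains $(\delta,\infty)$, and $1\le\delta<2$. Invertibility holds from $H^2$ to $L^2$, and on $C^\infty(S)$ by elliptic regularity. ∎

**Corollary 4.2.** *Every limit point of the sequence $\arg\lambda_j$ lies in $[-2\theta_+,-2\theta_-]\subset(-\pi,\pi)$.*

*Proof.* Let $z=Re^{i\vartheta}$, with $\vartheta$ in a compact subinterval of $(-\pi-2\theta_-,\ \pi-2\theta_+)$. The equation $z=s(s-1)$ has a solution $s=\sqrt R\,e^{i\vartheta/2}+O(1)$. For large $R$ this solution lies in $\delta+\mathcal C$, so $-z$ is not an eigenvalue. The directions of $-z$ not excluded in this way form the stated interval. ∎

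## 5. Proof of Theorem A

The Mellin transform argument below follows the theory of regularized products in [Vo, QHS].

**Step 1: asymptotics of $D$.** In any sector $|\arg x|\le\pi-\epsilon$, Barnes's expansion reads
$$\log G(1+x)\sim\frac{x^2}2\log x-\frac{3x^2}4+\frac x2\log2\pi-\frac1{12}\log x+\zeta_R'(-1)+\sum_{n\ge1}b_nx^{-2n}.$$
Put $r=s-\frac12$ and add the expansions at $x=r\pm\frac12$. The odd negative powers of $r$ cancel, and we obtain
$$\log\Psi(s)\sim(g-1)\Bigl(r^2-r^2\log r^2-\frac1{12}\log r^2\Bigr)+\sum_{n\ge1}b_n'r^{-2n}.$$

Fix $z_0\in\mathbb C$. Let $m\ge0$ be the order of vanishing of $D(\rho,\cdot)$ at $z_0$, and put $Q(x)=x^{-m}D(\rho,z_0+x)$. Substitute $r^2=x+z_0+\frac14$. For any constant $h$,
$$(x+h)-(x+h)\log(x+h)=x-x\log x-h\log x+O(1/x).$$
By (7) and the decay in Lemma 3.2, a continuous logarithm $L$ of $Q$ therefore satisfies
$$L(x)\sim(g-1)(x-x\log x)+c_0\log x+\sum_{n\ge1}c_nx^{-n}\qquad(x\to+\infty).\tag{8}$$
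The essential point is that (8) has no constant term.

**Step 2: regularization.** Let $\kappa_j$ run over the nonzero numbers $\lambda_j+z_0$, and put $\zeta(w)=\sum\kappa_j^{-w}$. This converges for $\operatorname{Re}w>1$ by Proposition 2.1. We claim that $\zeta$ continues as stated in part 2, and that $e^{-\zeta'(0)}=Q(0)$.

Suppose we remove one term $\kappa_j$ and divide $Q$ by $x+\kappa_j$. This preserves the form of (8) and changes $\zeta$ by an entire function. It also divides both sides of the claimed equality by $\kappa_j$. By Corollary 4.2, after finitely many such removals we may assume that $|\arg\kappa_j|\le\pi-\epsilon$ for all $j$.

Then $L$ continues along $[0,\infty)$, and $L''(x)=-\sum(x+\kappa_j)^{-2}$. Hence
$$L(x)-L(0)-L'(0)x=\sum_j\Bigl(\log\bigl(1+x/\kappa_j\bigr)-x/\kappa_j\Bigr).$$
The $j$-th term is bounded by $C\min(x/|\kappa_j|,\ x^2/|\kappa_j|^2)$. For $1<\operatorname{Re}w<2$ and $|\arg\kappa|<\pi$, we have the classical integral
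$$\int_0^\infty\Bigl(\log\bigl(1+x/\kappa\bigr)-x/\kappa\Bigr)x^{-w-1}\,dx=\frac{\pi\,\kappa^{-w}}{w\sin\pi w}.$$
By Fubini's theorem, in this strip
$$\zeta(w)=\frac{w\sin\pi w}{\pi}\,J(w),\qquad J(w)=\int_0^\infty\bigl(L(x)-L(0)-L'(0)x\bigr)x^{-w-1}\,dx.$$

The integral over $[0,1]$ is holomorphic for $\operatorname{Re}w<2$. Inserting (8) in the integral over $[1,\infty)$ continues $J$ meromorphically to this half-plane. Its only possible poles are the following:

* a double pole at $w=1$, with leading term $-(g-1)(w-1)^{-2}$;
* a pole at $w=0$, with principal part $c_0w^{-2}-L(0)w^{-1}$;
* simple poles at the negative integers.

So the only pole of $\zeta$ is a simple pole at $1$, with residue $g-1$. Near $0$ we have $\zeta(w)=c_0-L(0)w+O(w^2)$. Thus $e^{-\zeta'(0)}=e^{L(0)}=Q(0)$, as claimed.

**Step 3: conclusion.** The pole at $w=1$ shows that there are infinitely many eigenvalues. Together with Propositions 2.1 and 4.1, this proves parts 1–3.

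Since $1/\Psi$ is entire, (7) continues $Z_\rho$ to an entire function. Differentiating (7) at $s=1$ gives
$${\det}'\Delta_p=\partial_zD(\rho,0)=\Psi(1)Z'_\rho(1).$$
This is a nowhere vanishing holomorphic function on the simply connected manifold $QF$. On the diagonal it is the usual determinant. By uniqueness of holomorphic extension, it is Kim's extension. ∎

## 6. Proof of Theorem B(2)–(5)

For real $s\ge2$, differentiating (5) gives
$$W(s):=\frac{Z_\rho'(s)}{Z_\rho(s)}=\sum_{[\gamma]\ne1}\frac{\ell_\gamma\,e^{-s\ell_\gamma}}{m_\gamma(1-e^{-\ell_\gamma})}.$$
For real $\sigma\ge2$ and $\operatorname{Re}t<0$, termwise integration gives
$$T_\sigma(t):=\int_0^\infty W(\sigma+x)\,e^{tx}\,dx=\sum_{[\gamma]\ne1}\frac{\ell_\gamma\,e^{-\sigma\ell_\gamma}}{m_\gamma(1-e^{-\ell_\gamma})}\cdot\frac1{\ell_\gamma-t}.\tag{9}$$
The coefficients are absolutely summable and $|\ell_\gamma|\to\infty$. So the series continues $T_\sigma$ meromorphically to $\mathbb C$. Its residue at a complex length $\ell$ is
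$$-\frac{\ell\,e^{-\sigma\ell}}{1-e^{-\ell}}\,n(\ell),\qquad n(\ell)=\sum_{[\gamma]:\,\ell_\gamma=\ell}\frac1{m_\gamma}>0 .$$
Hence every $\ell_\gamma$ is a pole of $T_\sigma$.

**Part 2.** Put $A_-=\liminf\arg\lambda_j$ and $A_+=\limsup\arg\lambda_j$. Corollary 4.2 gives
$$-\pi<-2\theta_+\le A_-\le A_+\le-2\theta_-<\pi.$$

We first show that $A_-\le0\le A_+$. Suppose $A_->0$. Then there is $\epsilon>0$ such that, apart from a fixed finite set of indices, all $\lambda_j^{-w}$ with $1<w<1+\epsilon$ lie in the closed convex cone $\{-\pi+\epsilon\le\arg\le-\epsilon\}\cup\{0\}$. This cone then contains $\lim_{w\downarrow1}(w-1)\zeta(w,0)=g-1$, which is false. The case $A_+<0$ is symmetric.

It follows that the interval $I=\bigl(\frac{A_+-\pi}2,\frac{A_-+\pi}2\bigr)$ contains $0$ and lies in $(-\frac\pi2,\frac\pi2)$. Fix $\psi\in I$, and let $\Sigma$ be the closed sector of arguments between $0$ and $\psi$.

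For $s\in\sigma+\Sigma$, the number $z=s(s-1)$ has argument between $0$ and $2\psi$, and $|z|\ge\sigma(\sigma-1)$. These directions are separated from the limiting directions of the sequence $-\lambda_j$. So for large $\sigma$ there is $c>0$ such that $|z+\lambda_j|\ge c|\lambda_j|$ for all $j\ge1$ and all $s\in\sigma+\Sigma$. Therefore
$$\frac{\partial_zD}{D}=b+\frac1z-z\sum_{j\ge1}\frac1{\lambda_j(z+\lambda_j)}=O(|z|).$$
Barnes's expansion and Cauchy's estimate give $\Psi'/\Psi=O(|s|^2)$ on $\sigma+\Sigma$. Thus
$$W=(2s-1)\frac{\partial_zD}{D}-\frac{\Psi'}{\Psi}$$
is holomorphic and polynomially bounded on $\sigma+\Sigma$.

We now rotate the contour, as in Pólya's theorem on indicator diagrams. For real $t<0$, Cauchy's theorem gives
$$T_\sigma(t)=\int_0^{e^{i\psi}\infty}W(\sigma+x)\,e^{tx}\,dx.$$
The right side is holomorphic on the half-plane $\operatorname{Re}(te^{i\psi})<0$. By the identity theorem, $T_\sigma$ has no pole there.

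Every $\ell_\gamma$ is a pole, so $\operatorname{Re}(\ell_\gamma e^{i\psi})\ge0$. Since $|\arg\ell_\gamma+\psi|<\pi$, this means
$$|\arg\ell_\gamma+\psi|\le\frac\pi2\qquad\text{for all $\gamma\ne1$ and all }\psi\in I.$$
Letting $\psi$ tend to the two endpoints of $I$ gives $A_-\le-2\theta_+$ and $A_+\ge-2\theta_-$. This proves part 2.

**Part 3.** The inequality follows from part 2 and Lemma 3.1.

For sharpness, choose marked Fuchsian groups $\Gamma_n$ of genus $g$ in which $\gamma_n:\tau\mapsto e^{1/n}\tau$ represents a simple closed geodesic. By the collar lemma, there are $\epsilon_n\to0$ such that
$$V_n=\{\epsilon_n<|\arg\tau|<\pi-\epsilon_n\}$$
is disjoint from its translates by elements outside $\langle\gamma_n\rangle$. Let $\mu_n$ be the $\Gamma_n$-invariant measurable Beltrami coefficient equal to $\tau/\bar\tau$ on $V_n$ and to $0$ outside the translates of $V_n$.

For $|t|<1$, let $f_{n,t}$ be the normalized quasiconformal map with coefficient $t\mu_n$. These maps define a holomorphic disc in $QF$. It is Fuchsian at $t=0$, and along it $d_T\le2\operatorname{artanh}|t|$.

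Let $\ell_n(t)$ be the complex length of $\gamma_n$ along this disc. The conjugate of $\gamma_n$ by $f_{n,t}$ is multiplication by $e^{\ell_n(t)}$. Hence $f_{n,t}(e)=e^{n\ell_n(t)}$.

Since $t\mu_n\to t\tau/\bar\tau$ almost everywhere, [AB] gives $f_{n,t}(\tau)\to\tau|\tau|^{2t/(1-t)}$. So $e^{n\ell_n(t)}\to e^{(1+t)/(1-t)}$. The functions $n\ell_n$ have positive real part and equal $1$ at $0$, so they form a normal family. It follows that
$$n\ell_n(t)\longrightarrow\frac{1+t}{1-t}.$$
At $t=i\tanh(r/2)$ we have $d_T\le r$ and $\arg\ell_n(t)\to\arctan(\sinh r)$. Every point of $QF$ has a smooth representative in $\mathcal P$, so part 2 gives sharpness.

**Part 4.** If $X=Y$, then by Theorem A the spectrum is that of the hyperbolic Laplacian of $X$, so it is real. If the spectrum is real, then $\arg\lambda_j\to0$ by Corollary 4.2.

Finally, suppose $\arg\lambda_j\to0$. By part 2, all $\ell_\gamma$ are real. A non-elementary Möbius group with no strictly loxodromic element preserves a round disc [Be, Theorem 5.2.1]. So $\rho$ is Fuchsian, and $X=Y$.

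**Part 5.** By Theorem A, the eigenvalues and the function $Z_\rho$ determine each other. The primitive lengths determine $Z_\rho$ by (1).

Conversely, $Z_\rho$ determines the numbers $n(\ell)$ through (9). If $P(\ell)$ counts the primitive classes of complex length $\ell$, then $n(\ell)=\sum_{m\ge1}P(\ell/m)/m$. Only finitely many classes have $\operatorname{Re}\ell_\gamma$ below a given bound, so $P$ is determined by induction on $\operatorname{Re}\ell$. ∎

## 7. Proof of Theorem C

We adapt the method of the complex Riemann function, due to Riemann and Vekua [Ve]. It does not require the surface $(u,v)(\mathbb H)$ to be real analytic.

Put $\Omega=\Omega_+\times\Omega_-$ and $\iota=(u,v):\mathbb H\to\Omega$. For $\Phi$ holomorphic on $\Omega$, the chain rule gives
$$\partial_u\iota^*\Phi=\iota^*\partial_x\Phi,\qquad\partial_v\iota^*\Phi=\iota^*\partial_y\Phi.$$
So $\iota^*\Box=\Delta_p\iota^*$. Also, $\iota^*$ is injective: if $\iota^*\Phi=0$, then all derivatives of $\Phi$ vanish on $\iota(\mathbb H)$.

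For surjectivity, let $\phi$ be a column vector whose entries form a basis of a generalized eigenspace of $\Delta_p$, lifted to $\mathbb H$. It is smooth, and $\partial_u\partial_v\phi=(u-v)^{-2}N\phi$ for a constant matrix $N$.

On $\Omega\times\Omega$ define $r_0=1$ and
$$r_{k+1}(x,y;a,b)=\int_a^x\!\!\int_b^y\frac{r_k(x',y';a,b)}{(x'-y')^2}\,dy'\,dx',\qquad R=\sum_{k\ge0}r_kN^k.$$
The integrals are well defined because $\Omega_+$ and $\Omega_-$ are disjoint and simply connected. Map both domains conformally to the unit disc and integrate along segments. In these coordinates, on a product of closed subdiscs, induction gives
$$|r_k|\le \frac{C^k|x-a|^k|y-b|^k}{(k!)^2}.$$
So $R$ is holomorphic. It satisfies $R_{xy}=(x-y)^{-2}RN$, and $R=I$ whenever $x=a$ or $y=b$.

Evaluate $R$ and $R_y$ at $(u,v;a,b)$, and consider the following 1-form on $\mathbb H$:
$$\eta_{a,b}=R\,(\partial_u\phi)\,du+R_y\,\phi\,dv.$$
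It is closed, since $d\eta_{a,b}=(R_{xy}\phi-R\,\partial_u\partial_v\phi)\,du\wedge dv=0$. Put $\tau_1=u^{-1}(a)$ and $\tau_2=v^{-1}(b)$, and define the smooth function
$$\Phi(a,b)=\phi(\tau_2)+\int_{\tau_2}^{\tau_1}\eta_{a,b}.$$
At $\tau_1$ we have $R=I$ and $R_y=0$. At $\tau_2$ we have $R=I$. Therefore
$$d\Phi=\Bigl((\partial_u\phi)(\tau_1)+\int_{\tau_2}^{\tau_1}\partial_a\eta_{a,b}\Bigr)da+\Bigl((\partial_v\phi-R_y\phi)(\tau_2)+\int_{\tau_2}^{\tau_1}\partial_b\eta_{a,b}\Bigr)db.$$
There are no terms in $d\bar a$ or $d\bar b$, so $\Phi$ is holomorphic.

On $\iota(\mathbb H)$ we have $\tau_1=\tau_2$, so $\iota^*\Phi=\phi$. The injectivity of $\iota^*$ now gives $\Box\Phi=N\Phi$ and $\Phi\circ\rho(\gamma)=\Phi$ for all $\gamma$. ∎

## 8. Two complements

Any pair of $\rho$-equivariant diffeomorphisms $\mathbb H\to\Omega_\pm$ is the pair $(u,v)$ of some $p$ lying over $\rho$. Indeed, two equivariant diffeomorphisms onto the same component differ by a diffeomorphism of $\mathbb H$ commuting with $\Gamma$. Such a map is quasiconformal and extends by the identity to $\mathbb R$.

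**Proposition 8.1.** *Over every $\rho\in QF$ there is a $p$ for which the principal symbol of $\Delta_p$ takes every nonzero complex value.*

*Proof.* Let $\chi_t$, $0\le t\le1$, be an equivariant isotopy of $\Omega_-$ starting at the identity and supported in the translates of a small disc. Choose it to rotate a neighbourhood of the centre by the angle $2\pi nt$. Replace $v$ by $\chi_t\circ v$.

Outside the support the symbol is unchanged. At the preimage of the centre it is multiplied by $e^{-2\pi int}$. Fix a path of nonzero covectors running from outside the support to that point. By homotopy, the increment of the argument of the symbol along this path changes by $-2\pi n$ between $t=0$ and $t=1$. For large $n$, the symbol at $t=1$ thus takes all arguments. By homogeneity it takes all nonzero values. ∎

Call $\rho$ *nearly Fuchsian* if there is a $\rho$-equivariant immersion $\mathbb H\to\mathbb H^3$ with principal curvatures in $(-1,1)$. By Epstein [Ep], the two endpoint maps of its normal geodesics are then diffeomorphisms onto $\Omega_+$ and $\Omega_-$.

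**Corollary 8.2.** *If $\rho$ is nearly Fuchsian, then for every $p$ over $\rho$ all nonzero eigenvalues of $\Delta_p$ have positive real part. Consequently, $\Delta_p+k$ is invertible for all $k>0$, and $|\operatorname{Im}\ell_\gamma|\le\operatorname{Re}\ell_\gamma$ for all $\gamma\ne1$.*

*Proof.* By Theorem A we may take $u,v$ to be the two endpoint maps. Write the immersion as $(\xi,t)\in\mathbb C\times(0,\infty)$, and put
$$h=\log\frac{t}{|u-\xi|^2+t^2}.$$
For fixed $u$, the level sets of this expression are the horospheres based at $u$. The one through $(\xi,t)$ is tangent to the surface. So only the variation of $u$ contributes to $dh$, and
$$dh=-2\operatorname{Re}\frac{(\bar u-\bar\xi)\,du}{|u-\xi|^2+t^2}=2\operatorname{Re}\frac{du}{v-u}.$$
The second equality uses the relation $v-\xi=-t^2/(\bar u-\bar\xi)$ between the endpoints of a geodesic through $(\xi,t)$.

Hence $\omega_p=-2i\,d\bigl(du/(v-u)\bigr)$ is real. It vanishes nowhere, so it is positive by (2). If $\Delta_p\phi=\lambda\phi$ with $\lambda\ne0$ and $\phi\neq0$, then (4) gives $\operatorname{Re}\lambda\int|\phi|^2\omega_p>0$. So $\operatorname{Re}\lambda>0$. Theorem B(2) then gives $|\theta_\pm|\le\pi/4$. ∎

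## References

[AB] L. Ahlfors, L. Bers, Riemann's mapping theorem for variable metrics, *Ann. of Math.* 72 (1960).

[Be] A. Beardon, *The Geometry of Discrete Groups*, Springer, 1983.

[BE] F. Bonsante, C. El Emam, On immersions of surfaces into SL(2,ℂ) and geometric consequences, *IMRN* (2022).

[Bo] R. Bowen, Hausdorff dimension of quasi-circles, *Publ. Math. IHÉS* 50 (1979).

[DP] E. D'Hoker, D. H. Phong, On determinants of Laplacians on Riemann surfaces, *Comm. Math. Phys.* 104 (1986).

[EE] C. Earle, J. Eells, A fibre bundle description of Teichmüller theory, *J. Differential Geom.* 3 (1969).

[Ep] C. Epstein, The hyperbolic Gauss map and quasiconformal reflections, *J. Reine Angew. Math.* 372 (1986).

[ES1] C. El Emam, N. Sagman, Complex affine spheres and a Bers theorem for SL(3,ℂ), arXiv:2406.15287.

[ES2] C. El Emam, N. Sagman, Holomorphic dependence for the Beltrami equation in Sobolev spaces, arXiv:2410.06175.

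[ES3] C. El Emam, N. Sagman, Complex harmonic maps and rank 2 higher Teichmüller theory, arXiv:2506.11746.

[K] Y.-H. Kim, Holomorphic extensions of Laplacians and their determinants, *Adv. Math.* 211 (2007); arXiv:math/0505530.

[MT] A. McIntyre, L.-P. Teo, Holomorphic factorization of determinants of Laplacians using quasi-Fuchsian uniformization, arXiv:math/0605605.

[QHS] J. R. Quine, S. H. Heydari, R. Y. Song, Zeta regularized products, *Trans. Amer. Math. Soc.* 338 (1993).

[Ru] D. Ruelle, Zeta-functions for expanding maps and Anosov flows, *Invent. Math.* 34 (1976).

[Sa] P. Sarnak, Determinants of Laplacians, *Comm. Math. Phys.* 110 (1987).

[Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.

[Su] D. Sullivan, Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups, *Acta Math.* 153 (1984).

[Ve] I. N. Vekua, *New Methods for Solving Elliptic Equations*, North-Holland, 1967.

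[Vo] A. Voros, Spectral functions, special functions and the Selberg zeta function, *Comm. Math. Phys.* 110 (1987).
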